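\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand\cx[1]{\|#1\|}
\newcommand\floor[1]{\lfloor#1\rfloor}
\newcommand\ceil[1]{\lceil#1\rceil}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\bbZ{\mathbb Z}
\newcommand\eps{\varepsilon}
\newcommand\bb{\mathbf b}
\newcommand\rr{\mathbf r}

\begin{document}

\title{The normal order of integer complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The complexity $\cx n$ of an integer $n$ is the least number of ones in a
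formula for $n$ that uses additions and multiplications. We prove that
$\cx n$ has a normal order $c\log n$, and that this is also its maximal
order. Moreover, $\cx n\ge c\log n-O(\log\log n)$ for almost all $n$, and
the classical algorithms based on digit expansions approach the constant
$c$. We also show that $c>2.94$, which improves the known lower bound.

The proofs treat a formula as a fragmentation tree in which the mass
$\log n$ is nearly conserved. Except for the numerical bound, they apply
to every nonnegative function that is subadditive with respect to both
addition and multiplication.
\end{abstract}

\maketitle

\section{The problem and result}\label{Sintro}

Take a positive integer $n$, and write it as a formula built from the
number $1$, additions, multiplications and parentheses. The least possible
number of ones is the \emph{complexity} $\cx n$. For example,
$6=(1+1)(1+1+1)$ and $\cx6=5$. Thus $\cx1=1$, and by looking at the last
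operation,
\begin{equation}\label{rec}
 \cx n=\min\bigl\{\cx a+\cx b:\ 1\le a,b<n,\ a+b=n\text{ or }ab=n\bigr\},
 \qquad n\ge2.
\end{equation}
We put $\cx0:=0$. Logarithms are natural unless a base is shown, and
``almost all'' means all outside a set of asymptotic density $0$.

This function goes back to Mahler and Popken \cite{MP}. It was popularized
by Guy \cite{Guy86}, \cite[F26]{Guy}, who records the bounds
\begin{equation}\label{trivial}
 3\log_3 n\le\cx n\le3\log_2n,\qquad n\ge2,
\end{equation}
due to Selfridge and Coppersmith. The powers of $3$ give equality on the
left, so the minimal order is known. Our subject is the typical order and
the maximal order. As far as we know, it has been open whether
$\cx n/\log n$ converges along a set of density $1$, and even whether its
mean value converges. Theorem~\ref{T1} shows that it does, and that the
limit is
\begin{equation}\label{c}
 c:=\limsup_{n\to\infty}\frac{\cx n}{\log n}.
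\end{equation}

Upper bounds are usually obtained from digit expansions. For integers
$B\ge2$ and $0\le d<B$, consider all ways to write the map $m\mapsto Bm+d$
as a composition of maps $m\mapsto b_im+r_i$ with integers $b_i\ge2$ and
$0\le r_i<b_i$. Define
\begin{equation}\label{alpha}
 D(B,d):=\min\sum_i\bigl(\cx{b_i}+\cx{r_i}\bigr),
 \qquad
 \alpha_B:=\frac1{B\log B}\sum_{d=0}^{B-1}D(B,d).
\end{equation}
The law of large numbers for the digits in base $B$ gives
$\cx n\le(\alpha_B+o(1))\log n$ for almost all $n$. This method and its
variants have been developed by Isbell (see \cite{Guy86}), Steinerberger
\cite{St}, Arias de Reyna and van de Lune \cite{AL}, Cordwell et al.\
\cite{Cord} and Amano \cite{Amano}, leading to a constant of about $3.24$.
The closest earlier work is that of Konyagin and Oganesyan \cite{KO}. They
showed that an upper bound of this size holds for all large $n$. They also
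gave the first nontrivial lower bound for almost all $n$, namely
$\cx n\ge3.06\log_3n\approx2.785\log n$.

We regard a formula as a rooted tree, and give a node with value $m$ the
\emph{mass} $\log m$. A product node divides its mass exactly between its
children. If $m=ab+r$ with $r$ small, then the masses of $a$ and $b$ still
add up to almost $\log m$, and the $\cx r$ further ones can be seen as a
toll paid for the split. Thus $\cx n$ measures the size of a fragmentation
tree with nearly conserved mass.

\begin{remark}\label{RJN}
Our approach has parallels with the analysis of random fragmentation trees by
Janson and Neininger \cite{JN}. In their trees, conservation of mass lets a
linear function pass unchanged through the recursion, whatever the law of
the split. Hence a toll that is summable over the scales affects only the
coefficient of linear growth. A similar effect appears in Lemma~\ref{Lprop} and in the
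proof of Theorem~\ref{Tgen}. As in \cite{JN}, we study the recursion
through a map on measures, and we use a Laplace transform to obtain a
characteristic equation.

The theorems of \cite{JN} do not apply directly, since our splits are
determined by arithmetic and are not independent. The main task is to
construct splits that use only cheap pieces and leave the remaining piece
almost uniformly distributed.
\end{remark}

We can now state the main result, with $c$ and $\alpha_B$ given by
\eqref{c} and \eqref{alpha}.

\begin{theorem}\label{T1}
The following hold.
\begin{enumerate}
\item There is a constant $C$ such that, for all $x\ge2$ and $\Delta\ge0$,
\begin{equation}\label{tail}
 \#\bigl\{n\le x:\ \cx n\le c\log n-\Delta\bigr\}
 \le Cx(\log x)\,e^{-\Delta/C}.
\end{equation}
In particular, $\cx n$ has normal order $c\log n$. More precisely, for
almost all $n$,
\begin{equation}\label{normal}
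 c\log n-O(\log\log n)\le\cx n\le(c+o(1))\log n.
\end{equation}
\item $c=\inf_{B\ge2}\alpha_B$.
\item $c\ge10/\log30>2.94$.
\end{enumerate}
\end{theorem}

Let $e(k)$ be the least integer of complexity $k$. Its growth, and the set
of values of $\cx n/\log n$, were studied numerically by Iraids et al.\
\cite{Iraids}.

\begin{corollary}\label{C1}
We have:
\begin{enumerate}
\item $\sum_{n\le x}\cx n\sim cx\log x$ as $x\to\infty$.
\item $e(k)^{1/k}\to\exp(1/c)$ as $k\to\infty$.
\item The set of limit points of $\cx n/\log n$ is the interval
$[3/\log3,\,c]$.
\end{enumerate}
\end{corollary}

\begin{remark}
By Theorem~\ref{T1}(i) and (ii), for every $\eps>0$ there is a base $B$
such that the digit algorithm in base $B$ is optimal within a factor
$1+\eps$ for almost all $n$. Arbitrary formulas thus give no first order
advantage over Horner's scheme with a finite table.
\end{remark}

\begin{remark}
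Theorem~\ref{T1}(iii) says that $\cx n>3.23\log_3n$ for almost all $n$. In
particular, $c>2/\log2$. Hence the unsolved conjecture that $\cx{2^k}=2k$
for all $k\ge1$, see \cite{Guy86}, cannot be disproved by an upper bound
$\gamma\log n$ that holds for almost all $n$.
\end{remark}

Section~\ref{Sprel} contains the splitting construction and an
equidistribution lemma. The numerical bound is derived in
Section~\ref{Schar}. In Section~\ref{Sgen} we prove a theorem for general
cost functions, from which the results above are deduced in
Section~\ref{Sproof}. Examples, non-examples and open problems follow in
Sections~\ref{Sex}--\ref{Srel}.

\section{Further preliminaries}\label{Sprel}

We call $f:\{0,1,2,\dots\}\to[0,\infty)$ a \emph{cost function} if
$f(0)=0$, $f(1)\le1$ and, for all $m$ and $n$,
\begin{equation}\label{sub}
 f(m+n)\le f(m)+f(n),\qquad f(mn)\le f(m)+f(n).
\end{equation}
The complexity is a cost function, and \eqref{rec} shows by induction that
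$f(n)\le\cx n$ for every cost function $f$. Hence, by \eqref{trivial},
\begin{equation}\label{five}
 f(r)\le5\log R,\qquad 0\le r\le R,\quad R\ge2.
\end{equation}
For a general cost function we define $c$, $D(B,d)$ and $\alpha_B$ by
\eqref{c} and \eqref{alpha} with $f$ in place of $\cx{\cdot}$. Then
$0\le c\le5$ and
\begin{equation}\label{D}
 f(Bm+d)\le f(m)+D(B,d),\qquad 0\le D(B,d)\le10\log B.
\end{equation}

We next define the random split. Let $y\ge3$ and $1\le R\le y$ be integers,
let $0<\delta\le1$, and let $S$ be a set of at least $\delta y$ integers in
$(y,2y]$. With $n\bmod b$ denoting the least nonnegative residue, put
\begin{equation}\label{X}
 X(n):=\#\{b\in S:\ n\bmod b<R\},\qquad
 \mu:=\sum_{b\in S}\frac Rb,\qquad
 \eta:=7\Bigl(\frac{\log y}{\delta^2R}\Bigr)^{1/2}.
\end{equation}
Thus $X(n)$ counts the splits $n=bm+r$ with $b\in S$ and $0\le r<R$. Let
$(\bb,\rr)$ be a random pair with
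\begin{equation}\label{pair}
 \P(\bb=b,\ \rr=r)=\frac1{b\mu},\qquad b\in S,\quad0\le r<R.
\end{equation}
For a finite measure $\nu$ on $\bbZ$ or on $\bbZ/B\bbZ$, let $T\nu$ be the
expected image of $\nu$ under the random map $m\mapsto\bb m+\rr$. In
particular, if $\nu$ is the law of a random variable $M$ independent of
$(\bb,\rr)$, then $T\nu$ is the law of $\bb M+\rr$. The following lemma
shows that the uniform distribution is almost a fixed point of $T$.

\begin{lemma}\label{Lsplit}
Suppose that $B$ is divisible by every $b\in S$, and let $\upsilon$ be the
uniform distribution on $\bbZ/B\bbZ$.
\begin{enumerate}
\item Under $\upsilon$, we have $\E X=\mu$ and $\E(X/\mu-1)^2\le\eta^2$.
\item For every $J\ge1$ and every $A\subseteq\bbZ/B\bbZ$, we have
$|T^J\upsilon(A)-\upsilon(A)|\le J\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): The formula for the mean is clear. Let $b,b'\in S$, possibly equal,
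and let $g:=\gcd(b,b')$. The two congruences $n\equiv r\pmod b$ and
$n\equiv r'\pmod{b'}$ hold together with probability $g/(bb')$ if
$g\mid r-r'$, and with probability $0$ otherwise. At most $R(R/g+1)$ pairs
$0\le r,r'<R$ satisfy $g\mid r-r'$. Hence the indicators of $n\bmod b<R$
and $n\bmod b'<R$ have covariance at most $Rg/(bb')$, and
\begin{equation*}
 \Var X\le\frac R{y^2}\sum_{b,b'\le2y}\gcd(b,b')
 \le\frac R{y^2}\sum_{g\le2y}g\Bigl(\frac{2y}g\Bigr)^2
 \le4R(1+\log2y)\le12R\log y.
\end{equation*}
Since $\mu\ge\delta R/2$, this gives $\Var X/\mu^2\le\eta^2$.

(ii): If $M$ has law $\upsilon$, then $bM+r$ is uniform on the $B/b$
residues that are congruent to $r$ modulo $b$. By \eqref{pair}, therefore,
$T\upsilon(n)=X(n)/(\mu B)$. Thus (i) and the Cauchy--Schwarz inequality
yield $\sum_n|T\upsilon(n)-\upsilon(n)|\le\eta$. The map $T$ does not
increase $\ell^1$ distances, so the same bound holds for
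$T^{i+1}\upsilon-T^i\upsilon$. Now sum over $0\le i<J$.
\end{proof}

We also need van der Corput's derivative test
\cite[Theorems 5.9, 5.11 and 5.13]{Titch}. Let $\ell\ge2$ and
$Q:=2^{\ell-1}$. If $g$ is real, has $\ell$ continuous derivatives on
$[K,2K]$ with $K\ge1$, and satisfies $0<\lambda\le|g^{(\ell)}|\le H\lambda$
there, then
\begin{equation}\label{vdc}
 \sum_{K<k\le2K}e^{2\pi\mathrm ig(k)}
 =O_{\ell,H}\bigl(K\lambda^{1/(2Q-2)}+K^{1-2/Q}\lambda^{-1/(2Q-2)}\bigr).
\end{equation}

\begin{lemma}\label{Lequi}
Fix $A\ge2$ and integers $B\ge2$ and $d$. As $K\to\infty$, the proportion
of integers $k\in(K,2K]$ with $\floor{F/k}\equiv d\pmod B$ tends to $1/B$,
uniformly for real $F$ with $K^2\le F\le K^A$.
\end{lemma}

\begin{proof}
The congruence says that the fractional part of $F/(Bk)$ lies in a given
interval of length $1/B$. By Weyl's criterion, applied along an arbitrary
sequence of pairs $(K,F)$, it suffices to show that
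$\sum_{K<k\le2K}e^{2\pi\mathrm iG/k}=o(K)$ for $G:=hF/B$, where $h\ge1$ is
a fixed integer.

For large $K$ there is an integer $\ell\in[2,A+2]$ with
$K^{\ell-1/2}\le G<K^{\ell+1/2}$. We apply \eqref{vdc} to $g(u):=G/u$, with
$\lambda:=\ell!\,G(2K)^{-\ell-1}$ and $H:=2^{\ell+1}$. Since
$K^{-3/2}\ll\lambda\ll K^{-1/2}$, the sum is
\begin{equation*}
 O\bigl(K^{1-1/(4Q-4)}+K^{1-2/Q+3/(4Q-4)}\bigr).
\end{equation*}
This is $o(K)$, because $Q$ is bounded and $Q\ge2$.
\end{proof}

\section{A characteristic equation}\label{Schar}

In this section we consider only the complexity itself. We bound a joint
Laplace transform of the mass $\log n$ and the size $\cx n$. Let
\begin{equation}\label{w}
 w(n):=n^9\,30^{-\cx n}.
\end{equation}

\begin{theorem}\label{Tchar}
$\sum_{n\ge2}w(n)\le22$.
\end{theorem}

Call $n\ge2$ an \emph{atom} if there is no factorization $n=ab$ with
$a,b\ge2$ and $\cx n=\cx a+\cx b$. (Atoms are the multiplicatively
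irreducible numbers used, e.g., by Altman and Zelinsky \cite{AZ}.) By
induction, every $n\ge2$ is a product of atoms $a_1,\dots,a_j$ with
$w(n)=w(a_1)\dotsm w(a_j)$. Let
\begin{equation*}
 Z_N:=1+\sum_{n=2}^Nw(n).
\end{equation*}
By \eqref{trivial}, $n^9\le27^{\cx n}$, so $w(n)<1$ for all $n$. Distinct
integers correspond to distinct multisets of atoms, and thus
\begin{equation}\label{euler}
 Z_N\le\prod_{\substack{a\le N\\a\text{ atom}}}\bigl(1-w(a)\bigr)^{-1}.
\end{equation}

The small atoms are handled explicitly. A direct calculation with
\eqref{rec}, see also \cite{OEIS}, shows that for $2\le n\le45$, $\cx n$ is
the sum of $\cx p$ over the prime factors $p$ of $n$, counted with
multiplicity. The atoms up to $45$ are therefore the primes, with the
following values.
\begin{center}\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|cccccccccccccc}
$p$&2&3&5&7&11&13&17&19&23&29&31&37&41&43\\\hline
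$\cx p$&2&3&5&6&8&8&9&9&11&11&11&11&12&12\\
$\ceil{10^4w(p)}$&5689&7290&804&554&36&162&61&164&2&9&15&74&7&10
\end{tabular}
\end{center}
The table gives the first of the inequalities
\begin{equation}\label{small}
 \prod_{p\le45}\bigl(1-w(p)\bigr)^{-1}<10.41,\qquad Z_{44}>5.14.
\end{equation}
For the second, we sum $w(2)^iw(3)^j$ over $i,j\ge0$ with $2^i3^j\le44$.
Here $w(2)=512/900$ and $w(3)=0.729$, and the sum is $5.148\dots$.

The large atoms are controlled by the following lemma.

\begin{lemma}\label{Latom}
Every atom $a\ge46$ has $w(a)\le0.0407$. Furthermore, for $N\ge46$,
\begin{equation}\label{large}
 \sum_{\substack{46\le a\le N\\a\text{ atom}}}w(a)
 \le0.0407\,(Z_{N-1}-5.14)+0.0019\,Z_{N-1}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{rec}, we can choose for each atom $a\ge46$ a decomposition
$a=u+v$ with $1\le v\le u<a$ and $\cx a=\cx u+\cx v$. Then
\begin{equation*}
 w(a)=w(u)\,30^{-\cx v}\Bigl(\frac a{a-v}\Bigr)^9\le\kappa_v\,w(u),
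\end{equation*}
where
\begin{equation*}
 \kappa_v:=\begin{cases}
 30^{-v}\bigl(46/(46-v)\bigr)^9,&1\le v\le4,\\
 2^9\,30^{-\cx v},&v\ge5.
 \end{cases}
\end{equation*}
We have $\kappa_1<0.0407$ and $\kappa_2+\kappa_3+\kappa_4<0.00173$. If
$v\ge5$ then $\cx v\ge5$, and by \eqref{trivial} at most $3^{k/3}$ integers
have complexity $k$. Hence
\begin{equation*}
 \sum_{v\ge5}\kappa_v\le2^9\sum_{k\ge5}\bigl(3^{1/3}/30\bigr)^k<0.00014,
\end{equation*}
and $\sum_{v\ge2}\kappa_v<0.0019$. The first claim follows since $w(u)<1$.

Distinct atoms give distinct pairs $(u,v)$. If $a\le N$ then
$2\le u\le N-1$, and $u\ge45$ when $v=1$. The sum in \eqref{large} is thus
at most $\kappa_1(Z_{N-1}-Z_{44})+0.0019\,Z_{N-1}$, and we use
\eqref{small}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tchar}]
For $0\le s\le0.0407$ we have
\begin{equation*}
 -\log(1-s)\le s+\frac{s^2}{2(1-s)}\le1.022\,s.
\end{equation*}
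Consequently, \eqref{euler}, \eqref{small} and Lemma~\ref{Latom} yield
$Z_N\le\phi(Z_{N-1})$ for $N\ge46$, where
\begin{equation*}
 \phi(z):=10.41\exp\bigl(1.022\,[\,0.0407\,(z-5.14)+0.0019\,z\,]\bigr).
\end{equation*}
The function $\phi$ is increasing, and
\begin{equation*}
 \phi(23)<10.41\,e^{0.788}<10.41\cdot2.2<23.
\end{equation*}
In other words, the characteristic equation $\phi(z)=z$ has a root below
$23$, which the iteration cannot pass. Since $Z_{45}<10.41$, induction
gives $Z_N\le23$ for every $N$.
\end{proof}

\section{A general theorem for cost functions}\label{Sgen}

Throughout this section, $f$ is an arbitrary cost function. We say that a
triple $(y,\delta,t)$ is \emph{attained} if $y\ge3$ is an integer,
$0<\delta\le1$, and at least $\delta y$ integers $b\in(y,2y]$ satisfy
$f(b)\le t$. The next theorem shows that a single attained triple bounds
the cost of all large integers.

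\begin{theorem}\label{Tgen}
There is an absolute constant $C_0\ge1$ such that, for every cost function
and every attained triple $(y,\delta,t)$,
\begin{equation}\label{key}
 c\log y\le t+C_0\log\frac{\log y}\delta.
\end{equation}
Furthermore, $c=\inf_{B\ge2}\alpha_B$.
\end{theorem}

The proof consists of three lemmas. The first passes from a base to all
integers. The idea of a preliminary division, which makes the digits
equidistributed, is due to Konyagin and Oganesyan \cite{KO}. We include a
proof for general $f$.

\begin{lemma}\label{Lall}
$c\le\alpha_B$ for every $B\ge2$.
\end{lemma}

\begin{proof}
Fix $0<\eps<1/3$ and let $n$ be large. Put $K:=\ceil{n^\eps}$, and let $I$
be the largest integer with $nB^{-I}\ge K^2$. For an integer $k\in(K,2K]$,
let $m_i:=\floor{n/(kB^i)}$ and $d_i:=m_i\bmod B$. Then
\begin{equation*}
 n=km_0+(n\bmod k),\qquad m_i=Bm_{i+1}+d_i,\qquad m_I\le BK.
\end{equation*}
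By \eqref{sub}, \eqref{five} and \eqref{D},
\begin{equation}\label{digits}
 f(n)\le10\log(2K)+5\log(BK)+\sum_{i=0}^{I-1}D(B,d_i).
\end{equation}
For $0\le i<I$, the number $F:=nB^{-i}$ lies in $[K^2,K^{1/\eps}]$.
Lemma~\ref{Lequi} thus shows that the average of $D(B,d_i)$ over $k$ is
$(\alpha_B+o(1))\log B$ as $n\to\infty$, uniformly in $i$. We average
\eqref{digits} over $k$ and use $I\log B\le\log n$. This gives
$f(n)\le(\alpha_B+15\eps+o(1))\log n$, and $\eps$ is arbitrary.
\end{proof}

The second lemma constructs a base from a dense set of cheap integers. We
apply many random splits in succession, and choose $B$ just large enough to
be divisible by the product of the pieces with high probability. For this,
the number of splits must be large compared with the number of primes
involved. We therefore first replace the given integers by products of
several of them.

\begin{lemma}\label{Lbase}
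Let $\gamma\ge0$. Suppose that there is a sequence of attained triples
$(x,\delta_0,t)$ along which $x\to\infty$, $\delta_0=x^{-o(1)}$ and
$t\le(\gamma+o(1))\log x$. Then $\inf_B\alpha_B\le\gamma$.
\end{lemma}

\begin{proof}
Fix an integer $k\ge20$. All limits are taken along the given sequence.

Consider the products of $k$ integers $a\in(x,2x]$ with $f(a)\le t$. They
lie in $(x^k,2^kx^k]$, and by the divisor bound each of them arises from at
most $x^{o(1)}$ ordered $k$-tuples. Hence, for some $y=2^ix^k$ with
$0\le i<k$, there is a set $S$ of at least $\delta y$ such products in
$(y,2y]$, where $\delta=x^{-o(1)}$. Every $b\in S$ satisfies
\begin{equation}\label{cheap}
 f(b)\le kt\le(\gamma+o(1))\log y,
\end{equation}
and has no prime factor larger than $z:=2x$.

We use the split of Section~\ref{Sprel} with $R:=z^{13}$, which is at most
$y$ when $x$ is large. Let $J:=z^6$. By \eqref{X}, $\eta=z^{-13/2+o(1)}$,
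so $J\eta\to0$. Let $(\bb_i,\rr_i)$, $1\le i\le J$, be independent copies
of $(\bb,\rr)$, and write
\begin{equation}\label{horner}
 \rr_1+\bb_1\bigl(\rr_2+\dots+\bb_{J-1}(\rr_J+\bb_Jm)\dots\bigr)=Pm+d_0.
\end{equation}
Thus $P=\bb_1\dotsm\bb_J\ge y^J$ and $0\le d_0<P$.

Let $v_q(b)$ be the exponent of the prime $q$ in $b$, and define
\begin{equation*}
 B:=\prod_{q\le z}q^{\ceil{J\E v_q(\bb)}+z^4}.
\end{equation*}
For $b\in S$ we have $v_q(b)\le V:=\log_2(2y)=O(\log z)$. Hence, for large
$x$, every $b\in S$ divides $B$. Moreover, $v_q(P)$ has mean
$J\E v_q(\bb)$ and variance at most $JV^2$, so Chebyshev's inequality gives
\begin{equation}\label{divides}
 \P(P\nmid B)\le z\cdot\frac{JV^2}{z^8}=\frac{V^2}z\to0.
\end{equation}
Since $\sum_qv_q(\bb)\log q=\log\bb$ and $(z^4+1)z\log z\le J$, we also
have
\begin{equation}\label{sizeB}
 J\log y\le\log B\le J\log(2y)+J\le J(\log y+2).
\end{equation}

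Call a digit $d\in\{0,\dots,B-1\}$ \emph{good} if, for some possible values
of the pairs $(\bb_i,\rr_i)$, we have $P\mid B$ and $d\equiv d_0\pmod P$.
Let $M$ be uniform on $\bbZ/B\bbZ$ and independent of these pairs. Then
$PM+d_0$ has law $T^J\upsilon$, and it is good whenever $P\mid B$. By
\eqref{divides} and Lemma~\ref{Lsplit}(ii), all but $o(B)$ digits are good.

Let $d$ be good, and fix corresponding values of the pairs. Then
$d=Pd_1+d_0$ with $0\le d_1<B/P$, and
\begin{equation*}
 Bm+d=P\bigl((B/P)m+d_1\bigr)+d_0.
\end{equation*}
Thus $m\mapsto Bm+d$ is composed of the $J$ maps in \eqref{horner} and the
map $m\mapsto(B/P)m+d_1$, which is omitted if $B=P$. By \eqref{sizeB},
$\log(B/P)\le2J$. Consequently, \eqref{five} and \eqref{cheap} yield
\begin{equation*}
 D(B,d)\le J\bigl((\gamma+o(1))\log y+5\log R\bigr)+20J
 \le\Bigl(\gamma+\frac{65}k+o(1)\Bigr)\log B.
\end{equation*}
For the remaining digits we use $D(B,d)\le10\log B$. Hence
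$\alpha_B\le\gamma+65/k+o(1)$, and the result follows because $k$ can be
taken arbitrarily large.
\end{proof}

The third lemma moves an attained triple to a much larger scale. We split
an integer of mass about $J\log y$ into $J$ pieces of mass about $\log y$
and a negligible remainder. By conservation of mass, the cost per unit mass
increases only through the tolls.

\begin{lemma}\label{Lprop}
There are absolute constants $y_0$ and $C_1$ with the following property.
If $(y,\delta,t)$ is attained, $y\ge y_0$ and $\delta\ge y^{-1/4}$, then
some triple $(y',1/4,t')$ is attained with $\log y'\ge(\log y)^2$ and
\begin{equation}\label{prop}
 \frac{t'}{\log y'}\le\frac t{\log y}
 +\frac{C_1}{\log y}\log\frac{\log y}\delta.
\end{equation}
\end{lemma}

\begin{proof}
Let $L:=\log y$, $J:=\ceil L$ and $R:=\ceil{L^4/\delta^2}$. If $y_0$ is
large, then $R\le y$. We use the split of Section~\ref{Sprel} with
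$S:=\{b\in(y,2y]:f(b)\le t\}$. Note that $\eta\le7L^{-3/2}$.

Put $\Lambda:=30J\log2$. For an integer $N\ge y^4$, define a measure
$\nu_N$ on $\bbZ$ by
\begin{equation*}
 \nu_N(n):=\frac1{\Lambda n},\qquad N<n\le2^{30J}N,
\end{equation*}
and $\nu_N(n):=0$ otherwise. By partial summation, the $\nu_N$-measure of a
residue class modulo any $q\ge1$ differs from $1/q$ by at most $1/N$. In
particular, the total mass is within $1/N$ of $1$.

We first compare $T\nu_N$ with $\nu_{yN}$. The function $X$ is a sum of
$|S|R\le2y\mu$ indicators of residue classes. Therefore $(X-\mu)^2$ is a
linear combination of such indicators, in which the absolute values of the
coefficients add up to at most $(2y\mu+\mu)^2\le9y^2\mu^2$.
Lemma~\ref{Lsplit}(i) now gives
\begin{equation*}
 \sum_n\nu_N(n)\Bigl(\frac{X(n)}\mu-1\Bigr)^2
 \le\eta^2+\frac{9y^2}N\le\eta^2+\frac9{y^2}.
\end{equation*}
By the Cauchy--Schwarz inequality, if $y_0$ is large, then for all
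$N\ge y^4$,
\begin{equation}\label{L1}
 \sum_n\nu_N(n)\Bigl|\frac{X(n)}\mu-1\Bigr|
 \le\sqrt2\Bigl(\eta+\frac3y\Bigr)\le\frac1{10J}.
\end{equation}
If $4yN<n\le2^{30J}yN$, then $N<\floor{n/b}\le2^{30J}N$ for every $b\in S$.
Since $b\floor{n/b}\le n$, we obtain for such $n$
\begin{equation*}
 T\nu_N(n)=\sum_{\substack{b\in S\\n\bmod b<R}}
 \frac{\nu_N(\floor{n/b})}{b\mu}
 \ge\frac{X(n)}\mu\,\nu_{yN}(n).
\end{equation*}
The integers $n\le4yN$ have $\nu_{yN}$-measure at most
$(\log4)/\Lambda=1/(15J)$. Together with \eqref{L1}, applied with $yN$ in
place of $N$, this shows that
\begin{equation}\label{compare}
 \nu_{yN}(A)\le T\nu_N(A)+\frac1{6J}
 \qquad\text{for every }A\subseteq\bbZ.
\end{equation}

We now iterate. For $0\le i\le J$, let
\begin{equation*}
 N_i:=y^{i+4},\qquad
 t_i:=5\log\bigl(2^{30J}y^4\bigr)+i(t+5\log R),
\end{equation*}
and let $E_i:=\{n\ge1:f(n)>t_i\}$. By \eqref{five}, $\nu_{N_0}(E_0)=0$. If
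$m\ge1$ and $m\notin E_i$, then $bm+r\notin E_{i+1}$ for all $b\in S$ and
$0\le r<R$, by \eqref{sub} and \eqref{five}. Hence
$T\nu_{N_i}(E_{i+1})\le\nu_{N_i}(E_i)$, and \eqref{compare} gives
\begin{equation*}
 \nu_{N_{i+1}}(E_{i+1})\le\nu_{N_i}(E_i)+\frac1{6J}.
\end{equation*}
Thus $\nu_{N_J}(E_J)\le1/6$, and the integers with $f(n)\le t_J$ have
$\nu_{N_J}$-measure greater than $1/2$.

The support of $\nu_{N_J}$ is the union of $30J$ intervals $(y',2y']$, with
$y'=2^iN_J$ for $0\le i<30J$. If each of them contained fewer than $y'/4$
integers with $f(n)\le t_J$, then this measure would be at most
$30J/(4\Lambda)<1/2$. So $(y',1/4,t_J)$ is attained for one of these $y'$.
Finally, $\log y'\ge JL\ge L^2$ and $t_0\le124J$, whence
\begin{equation*}
 \frac{t_J}{\log y'}\le\frac{t+5\log R+124}L.
\end{equation*}
This implies \eqref{prop} with $t':=t_J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tgen}]
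By the definition of $c$, the triples $(x,1,t)$ are attained for suitable
$t=(c+o(1))\log x$ as $x\to\infty$. Hence Lemma~\ref{Lbase} gives
$\inf_B\alpha_B\le c$, and Lemma~\ref{Lall} gives the opposite inequality.

It remains to prove \eqref{key}. We may assume that $y_0\ge256$. Since
$c\le5$ and $t\ge0$, the inequality is trivial for large $C_0$ if $y<y_0$
or $\delta<y^{-1/4}$. Otherwise we apply Lemma~\ref{Lprop} repeatedly.
(After the first step the density is $1/4$, so its hypotheses continue to
hold.) With $L:=\log y$, we obtain attained triples $(y_i,1/4,t_i)$,
$i\ge1$, such that $L_i:=\log y_i\ge L^{2^i}$ and
\begin{equation*}
 \frac{t_i}{L_i}\le\frac tL+\frac{C_1}L\log\frac L\delta
 +C_1\sum_{j\ge1}\frac{\log(4L_j)}{L_j}.
\end{equation*}
The last sum is the total toll per unit mass at all higher scales, and it
is $O((\log L)/L)$. (Compare the renewal argument in \cite[Section~3]{JN}
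and the theorem of de Bruijn and Erd\H os \cite{BE} on nearly subadditive
sequences.) Hence, for a suitable absolute $C_0$ and all $i$,
\begin{equation*}
 \frac{t_i}{L_i}\le\gamma:=\frac1L\Bigl(t+C_0\log\frac L\delta\Bigr).
\end{equation*}
Lemma~\ref{Lbase} applies to this sequence, and yields
$c=\inf_B\alpha_B\le\gamma$. This is \eqref{key}.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{Sproof}

The proofs of (i) and (ii) are valid for every cost function $f$.

\smallskip\noindent
Part (i): Let $y\ge3$ be an integer, and suppose that exactly $\delta y>0$
integers $n\in(y,2y]$ satisfy $f(n)\le c\log n-\Delta$. Since $c\log2<4$,
the triple $(y,\delta,c\log y+4-\Delta)$ is attained. By \eqref{key},
$\Delta\le4+C_0\log(\delta^{-1}\log y)$, that is,
\begin{equation*}
 \delta\le e^{4/C_0}(\log y)\,e^{-\Delta/C_0}.
\end{equation*}
We multiply by $y$ and sum over the powers of two with $4\le y<x$. The
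integers $n\le4$ can contribute only if $\Delta\le7$, so they are absorbed
in the constant. This proves \eqref{tail}.

Taking $\Delta:=3C\log\log x$, we see that $f(n)>c\log n-3C\log\log x$ for
all but $O(x/\log^2x)$ integers $n\le x$. This gives the lower bound in
\eqref{normal}. The upper bound holds for all $n$, by the definition of
$c$.

\smallskip\noindent
Part (ii): This is contained in Theorem~\ref{Tgen}.

\smallskip\noindent
Part (iii): Let $\gamma:=10/\log30=2.9401\dots$. If $\cx n\le\gamma\log n$,
then $w(n)\ge1/n$ by \eqref{w}. By Theorem~\ref{Tchar}, the sum of $1/n$
over all such $n$ is finite. Hence $\cx n>\gamma\log n$ for almost all $n$,
and $c\ge\gamma$.
\qed

\begin{proof}[Proof of Corollary~\ref{C1}]
(i): This follows from \eqref{normal}, since $\cx n/\log n$ is bounded.

(ii): Since $\cx{n+1}\le\cx n+1$, the number $e(k)$ is the least $n$ with
$\cx n\ge k$. By \eqref{c}, $k\le(c+o(1))\log e(k)$. Conversely, let
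$\eps>0$ and $x:=\exp((1+\eps)k/c)$. By \eqref{normal}, $\cx n\ge k$ for
some $n\le x$ when $k$ is large. Hence $\log e(k)\le(1+\eps)k/c$.

(iii): The limit points form a closed subset of $[3/\log3,c]$, so it
suffices to consider $\gamma$ with $3/\log3<\gamma<c$. Fix $a\ge1$. The
interval $[3^a2^j,(3^a+1)2^j)$ contains a fixed positive proportion of the
integers below its right endpoint. For large $j$, it therefore contains an
$n$ with $\cx n>\gamma\log n$.

Let $n_i:=\floor{n/2^{j-i}}$ for $0\le i\le j$. Then $n_0=3^a$, so
$\cx{n_0}=3a<\gamma\log n_0$, and $\cx{n_i}\le\cx{n_{i-1}}+3$. For the
first $i$ with $\cx{n_i}>\gamma\log n_i$, we thus have
\begin{equation*}
 \gamma\log n_i<\cx{n_i}\le\gamma\log n_i+3.
\end{equation*}
Since $n_i\ge3^a$ and $a$ is arbitrary, $\gamma$ is a limit point.
\end{proof}

\section{Examples}\label{Sex}

Parts (i) and (ii) of Theorem~\ref{T1} apply to other models of formulas,
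each with its own constant.

\begin{example}[Subtraction]
Let $f(n)$ be the least number of ones when subtraction is also allowed, as
in \cite{Iraids}. This is a cost function. Replacing every minus sign by a
plus sign does not decrease the absolute value of a formula, so
$f(n)\ge3\log_3n$. Hence $f$ has normal and maximal order $c_-\log n$ for a
constant $c_-\in[3/\log3,c]$.
\end{example}

\begin{example}[Exponentiation]
Allow the three operations $a+b$, $ab$ and $a^b$. The least number of ones
is again a cost function, but now its minimal order is much smaller than
$\log n$. There are at most $12^k$ formulas with $k$ ones, so the constant
is at least $1/\log12$. Thus this function too has a positive multiple of
$\log n$ as both normal and maximal order.
\end{example}

\begin{example}[Primes]
The exceptional set found in Section~\ref{Sproof} has only
$O(x/\log^2x)=o(\pi(x))$ elements up to $x$. Hence \eqref{normal} holds for
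almost all primes as well. More generally, \eqref{tail} with
$\Delta=\eps\log x$ shows that $c\log n$ is the normal order of $\cx n$ on
every set with counting function $x^{1-o(1)}$.
\end{example}

\section{Non-examples}\label{Snex}

Neither of the inequalities in \eqref{sub} can be omitted, even for
functions that are $O(\log n)$.

\begin{example}[Binary digit sum]
The number of ones in the binary expansion of $n$ satisfies the first
inequality. Its maximal order is $\log_2n$, while its normal order is
$\frac12\log_2n$.
\end{example}

\begin{example}[The exponent of $2$]
The function $v_2(n)$, with $v_2(0):=0$, satisfies the second inequality.
Its maximal order is $\log_2n$, but it is $o(\log n)$ for almost all $n$.
\end{example}

\section{Some related problems}\label{Srel}

We end with two questions that our arguments do not answer.

\begin{remark}
We have not determined $c$. By Theorem~\ref{T1}(ii), it is the limit of a
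computable decreasing sequence, but we have no bound on the rate of
convergence. The lower bound can presumably be improved by treating more
atoms explicitly in Section~\ref{Schar}. It would be interesting to know
whether some refinement of the characteristic equation gives lower bounds
that converge to $c$.
\end{remark}

\begin{remark}
The error terms in \eqref{normal} are very unequal. Is
$\cx n\le c\log n+O((\log n)^{1-\eps})$ for some $\eps>0$ and almost all
$n$? This seems to require a converse to Lemma~\ref{Lprop}, which would
extract a dense set of cheap integers at a small scale from the optimal
formulas at a large scale.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AZ}
H. Altman and J. Zelinsky,
Numbers with integer complexity close to the lower bound.
\emph{Integers} \textbf{12} (2012), 1093--1125.

\bibitem{Amano}
K. Amano,
Integer complexity and mixed binary-ternary representation.
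\emph{Proc.\ ISAAC 2022}, LIPIcs \textbf{248}, 2022.

\bibitem{AL}
J. Arias de Reyna and J. van de Lune,
Algorithms for determining integer complexity.
Preprint, 2014.

\bibitem{BE}
N. G. de Bruijn and P. Erd\H os,
Some linear and some quadratic recursion formulas II.
\emph{Indag.\ Math.} \textbf{14} (1952), 152--163.

\bibitem{Cord}
K. Cordwell, A. Epstein, A. Hemmady, S. J. Miller, E. Palsson, A. Sharma,
S. Steinerberger and Y. N. Truong Vu,
On algorithms to calculate integer complexity.
\emph{Integers} \textbf{19} (2019).

\bibitem{Guy86}
R. K. Guy,
Some suspiciously simple sequences.
\emph{Amer.\ Math.\ Monthly} \textbf{93} (1986), 186--190.

\bibitem{Guy}
R. K. Guy,
\emph{Unsolved Problems in Number Theory}.
3rd ed., Springer, New York, 2004.

\bibitem{Iraids}
J. Iraids, K. Balodis, J. \v Cer\c nenoks, M. Opmanis, R. Opmanis and
K. Podnieks,
Integer complexity: experimental and analytical results.
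\emph{Scientific Papers, University of Latvia} \textbf{787} (2012),
153--179.

\bibitem{JN}
S. Janson and R. Neininger,
The size of random fragmentation trees.
\emph{Probab.\ Theory Related Fields} \textbf{142} (2008), 399--442.

\bibitem{KO}
S. Konyagin and K. Oganesyan,
Upper and lower estimates for integer complexity.
Preprint, 2026.

\bibitem{MP}
K. Mahler and J. Popken,
On a maximum problem in arithmetic (Dutch).
\emph{Nieuw Arch.\ Wiskunde} (3) \textbf{1} (1953), 1--15.

\bibitem{OEIS}
\emph{The On-Line Encyclopedia of Integer Sequences}, sequence A005245.

\bibitem{St}
S. Steinerberger,
A short note on integer complexity.
\emph{Contrib.\ Discrete Math.} \textbf{9} (2014), 63--69.

\bibitem{Titch}
E. C. Titchmarsh,
\emph{The Theory of the Riemann Zeta-Function}.
2nd ed., revised by D. R. Heath-Brown, Oxford Univ.\ Press, 1986.

\end{thebibliography}

\end{document}
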